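\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\toas}{\overset{\mathrm{a.s.}}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}

\title{The depth of depth-weighted trees with exponential and arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the depth-weighted tree $T_n$ with weight function $f$, each new vertex picks its parent with probability proportional to the value of $f$ at the parent's depth. We show that if $f(k+1)/f(k)\to c\in(1,\infty)$, then the depth of $T_n$ divided by $n$ converges almost surely to a constant $\nu(c)\in(0,1)$, as conjectured by Lichev, Linker, Lodewijks and Mitsche. We also identify $\nu(c)$ and prove a central limit theorem for $f(k)=c^k$. Next, with no assumption on $f$, we find the almost sure asymptotics of the logarithm of the number of vertices needed to reach a given depth. In particular, the depth is $n^{2c/(2c+1)+o(1)}$ for $f(k)=\e^{ck/\log(k+2)}$, which answers a question of the same authors, and we obtain the leading constant of the depth for stretched exponential and for all regularly varying weights.
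\end{abstract}

\maketitle

\noindent{\bf Keywords:} Random tree, Depth, Explosive branching process, Spine decomposition

\smallskip
\noindent{\bf MSC Subject Classifications:} Primary: 60C05, Secondary: 60J80, 60F15.

\section{Introduction}

A tree grown by joining each new vertex to a uniformly chosen old one has depth $(\e+o(1))\log n$ after $n$ steps \cite{Pit94}. Many variants of this rule let the attractiveness of a vertex depend on its degree or on its arrival time. Leckey, Mitsche and Wormald \cite{LMW} let it depend on the distance to the root instead. This creates a feedback between the shape of the tree and its growth, and the depth can then be logarithmic, linear or of an intermediate order.

\begin{definition}[Depth-weighted tree]
A \emph{weight function} is any map $f:\{0,1,\ldots\}\to(0,\infty)$. Let $T_1$ consist of a root, which has depth $0$. Given $T_n$, choose one of its vertices $v$ with probability proportional to $f(\text{depth of }v)$, and give $v$ a new child to obtain $T_{n+1}$. We write $d(T_n)$ for the largest depth in $T_n$, and set $T_\infty=\bigcup_nT_n$ and
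\[\zeta_k=\min\{n: d(T_n)=k\}.\]
\end{definition}

The depth was studied in \cite{LMW}, by Lichev, Linker, Lodewijks and Mitsche \cite{LLLM}, and by Kammerer \cite{Kam}. The following summary contains the strongest results that we know of in each regime. Let $\ell_k=(f(0)\cdots f(k-1))^{1/k}$.

\begin{theorem}[\cite{Kam,LMW,LLLM}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] Almost surely $d(T_n)\sim\e\log n$ if $0<\inf f\le\sup f<\infty$ and $\ell_k$ converges \cite[Theorem 1.1]{Kam}. The same holds for a subclass of the non-decreasing slowly varying functions \cite[Theorem 1.5]{LLLM}.
\item[(b)] $\EE[d(T_n)]=\Theta(\log n)$ for $f(k)=(k+1)^\alpha$ with $\alpha\ge0$, and $\EE[d(T_n)]=O((\log n)^{1/(1-\beta)})$ for $f(k)=\e^{k^\beta}$ with $0<\beta<1$ \cite[Theorem 2.3]{LMW}.
\item[(c)] Let $f(k+1)/f(k)\to c$. If $c=1$, then $d(T_n)/n\toas0$. If $1<c<\infty$, then $\PP(d(T_n)\ge\gamma n)\to1$ for some $\gamma=\gamma(f)>0$. If $c=\infty$, then $d(T_n)/n\to1$ in probability \cite[Theorems 1.7 and 1.12]{LLLM}.
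\end{enumerate}
\end{theorem}

Two problems were left open in the revised version of \cite{LLLM}, whose numbering we use. Conjecture 1.11 there states that, for $1<c<\infty$, the ratio $d(T_n)/n$ converges almost surely to a constant depending only on $c$. Question 1.10 asks whether $f(k)=\e^{ck/\log(k+2)}$ gives a depth of the form $n^{\beta(c)+o(1)}$. We settle both, the second as a special case of a theorem that holds for every weight function.

\subsection{Our results}

\subsection*{Exponential weight functions}
Fix $c>1$ and consider the branching process in which each vertex on depth $k$ has children at rate $c^k$. Let $G(u)$ be the probability that only finitely many vertices are born by time $u$, and put
\[M_m(c)=\int_{(0,\infty)^m}\prod_{i=1}^mG(u_i)\prod_{i=1}^{m-1}\mathbf 1\{u_{i+1}<cu_i\}\dd u_1\cdots\mathrm du_m .\]

\begin{theorem}\label{thm:exp}
For every $c>1$, the sequence $M_m(c)$ is non-decreasing and converges to $1/\nu(c)$ for some $\nu(c)\in(0,1)$. Moreover, the following hold.
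\begin{enumerate}
\item[(i)] For every weight function with $f(k+1)/f(k)\to c$, we have $d(T_n)/n\toas\nu(c)$.
\item[(ii)] For $f(k)=c^k$, the variable $(d(T_n)-\nu(c)n)/\sqrt n$ converges in distribution to a centred normal variable with positive variance.
\item[(iii)] As $c\downarrow1$, we have $\log\nu(c)\sim-1/(2\log c)$.
\end{enumerate}
\end{theorem}

\subsection*{Arbitrary weight functions}
Fix any $f$ and $k\ge1$. Let $S_j=\sum_{i<j}\log f(i)$, and let $\bar S$ be the greatest convex minorant of $S$ on $\{0,\ldots,k\}$. Define
\[D_j=S_j-\bar S_j,\qquad \phi(j)=\exp(\bar S_{j+1}-\bar S_j),\qquad b_j=\sum_{i=j}^{k-1}\frac{\phi(j)}{\phi(i)},\qquad B_k=\max_{j<k}b_j .\]
Thus $\phi$ is a non-decreasing regularisation of $f$. If $f$ is itself non-decreasing, then $\phi=f$ and $D\equiv0$. Let $g(x)=\log x+1/x-1$ for $x\ge1$ and $g(x)=0$ for $0<x<1$, and set
\begin{equation}\label{eq:Xi}
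\Lambda_l=\inf_{\theta>0}\bigg\{\sum_{i<l}g\Big(\frac{\phi(i)}{\theta}\Big)+\sum_{i=l}^{k-1}\frac{\theta}{\phi(i)}\bigg\},\qquad \Xi_k=\sum_{l=0}^{k-1}\e^{D_l+\Lambda_l}.
\end{equation}
The dependence of $D,\phi,b,\Lambda$ on $k$ is left implicit. The $l$-th term of $\Xi_k$ will turn out to approximate the number of vertices on depth $l$ at step $\zeta_k$.

\begin{theorem}\label{thm:gen}
For every weight function,
\[\frac{\log\zeta_k}{\log\Xi_k}\toas1.\]
More precisely, for every $\eps>0$ there are $C,\gamma>0$, depending only on $\eps$, such that for all $f$:
\begin{enumerate}
\item[(i)] $\PP(|\log\zeta_k-\log\Xi_k|\ge\eps B)\le C\e^{-\gamma B}$ for all $k\ge1$ and $B\ge B_k$;
\item[(ii)] almost surely, $|\log\zeta_k-\log\Xi_k|\le\eps B_k+C\log\log\Xi_k$ for all large $k$.
\end{enumerate}
\end{theorem}

Since $\zeta_{d(T_n)}\le n<\zeta_{d(T_n)+1}$, estimates on the depth follow by inversion.

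\subsection*{Sub-exponential weight functions}
Between polynomial and exponential growth, the formula takes a simple form.

\begin{corollary}\label{cor:sub}
Suppose that $\log(f(k+1)/f(k))\sim1/s(k)$, where $s$ is non-decreasing and regularly varying, $s(k)\to\infty$ and $s(k)=o(k)$. Then $\log(\zeta_k/k)/s(k)\to1/2$ in probability. The convergence is almost sure if $s(k)/\log\log k\to\infty$. In particular, almost surely:
\begin{enumerate}
\item[(a)] $d(T_n)\sim(2\beta\log n)^{1/(1-\beta)}$ for $f(k)=\e^{k^\beta}$ with $0<\beta<1$;
\item[(b)] $d(T_n)=n^{2c/(2c+1)+o(1)}$ for $f(k)=\e^{ck/\log(k+2)}$ with $c>0$;
\item[(c)] $d(T_n)=n\e^{-(1/2+o(1))(\log n)^\alpha}$ for $f(k)=\e^{k/(\log(k+2))^\alpha}$ with $0<\alpha<1$.
\end{enumerate}
\end{corollary}

Part (b) answers \cite[Question 1.10]{LLLM}. Part (c) sharpens the lower bound $n\e^{-O((\log n)^\alpha(\log\log n)^2)}$ indicated in \cite[Remark 1.9]{LLLM} and matches it from above.

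\subsection*{Regularly varying weight functions}
Define
\[\kappa(\alpha)=\begin{cases}\e/(1-\alpha),&\alpha\le0,\\ \big(\alpha+(1-\alpha)\e^{1/\alpha}\big)^{\alpha/(1-\alpha)},&\alpha>0,\ \alpha\ne1,\\ \e^{\e-1},&\alpha=1.\end{cases}\]

\begin{corollary}\label{cor:rv}
If $f$, or merely the sequence $(\ell_k)$, is regularly varying with index $\alpha\in\mathbb R$, then $d(T_n)/\log n\toas\kappa(\alpha)$. A non-decreasing $f$ satisfies $d(T_n)/\log n\toas\e$ if and only if it is slowly varying.
\end{corollary}

The case $\alpha=0$ contains Theorem \ref{thm:known}(a), with no boundedness or monotonicity assumption. The case $\alpha>0$ supplies the constant for the polynomial weights in Theorem \ref{thm:known}(b).

\begin{remark}
Theorem \ref{thm:gen} works on the logarithmic scale, so in Corollary \ref{cor:sub}(b) and (c) we do not obtain the depth up to a factor $1+o(1)$. We also add nothing to the finer results of \cite{Kam} on the profile, or of \cite{LLLM} on super-exponential weights.
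\end{remark}

\subsection{Outline of the proof ideas}
We use the continuous-time embedding of \cite{LMW} and measure time backwards from the moment when a target depth $k\le\infty$ is reached. Along the path that reaches the target, the remaining times form an explicit Markov chain. Given this chain, the subtrees hanging off the path are independent. The expected number of vertices on depth $l$ is the value at $0$ of a function $\psi_l$ which obeys a linear recursion. Our upper bounds all come from combining this recursion with the inequality $\psi_lF_l\le1$, where $F_l$ is the distribution function of the passage time from depth $l$ to the target.

For Theorem \ref{thm:exp} we take $k=\infty$. The hanging subtrees have exponential tails and the chain forgets its past exponentially fast, which gives the limit theorems. A strong law and a central limit theorem for a related growth model on regular trees were obtained by Barlow, Pemantle and Perkins \cite{BPP}, using regeneration along the infinite path. A spine leading to explosion is also studied, for Galton--Watson trees, by Harris, Johnston and Pardo \cite{HJP}.

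For Theorem \ref{thm:gen} we take $k$ finite. Convex hulls and constrained optimal paths are familiar from generalised random energy models \cite{BK} and from time-inhomogeneous branching random walks \cite{Mal}, and \eqref{eq:Xi} is a formula of that kind. Those works treat an environment with a macroscopic limit, whereas we need bounds that are uniform in $f$. We get the lower bounds from a second moment estimate on blocks of generations, in the spirit of the embedded processes of Kingman \cite{King}.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:prelim} sets up the spine decomposition. Section \ref{sec:exp} proves Theorem \ref{thm:exp} apart from (iii), and Section \ref{sec:gen} proves Theorem \ref{thm:gen}. In Section \ref{sec:examples} we evaluate $\Xi_k$ to deduce the corollaries and Theorem \ref{thm:exp}(iii).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and a concentration bound}
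The letters $C$ and $\gamma$ denote positive constants that may change from line to line. We write $x^+=\max\{x,0\}$. The Mecke equation for Poisson processes \cite[Chapter 4]{LP} is used freely.

\begin{lemma}\label{lem:conc}
Let $\Pi$ be a Poisson process and $X=\sum_{x\in\Pi}h(x)$ with $h\ge0$. If $\mu=\EE[X]$ and $V=\EE[\sum_{x\in\Pi}h(x)^2]$ are positive and finite, then $\PP(X\le\mu/2)\le\exp(-\mu^2/(8V))$.
\end{lemma}
\begin{proof}
The Laplace functional of $\Pi$ and the bound $1-\e^{-z}\ge z-z^2/2$ give $\EE[\e^{-sX}]\le\exp(-s\mu+s^2V/2)$ for $s>0$. Apply Markov's inequality with $s=\mu/(2V)$.
\end{proof}

\subsection{Continuous embedding}
Start with a root at time $0$. From its birth onwards, let each vertex on depth $j$ have children at the points of an independent Poisson process of rate $f(j)$. The first $n$ vertices to be born form $T_n$, jointly in $n$ \cite[Lemma 3.1]{LMW}.

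Let $N_l(t)$ be the number of vertices on depth $l$ born by time $t$, which is finite. Let $\sigma_k$ be the first birth time on depth $k$, and $\sigma_\infty=\lim_k\sigma_k$. Then
\begin{equation}\label{eq:zeta}
\zeta_k=1+\sum_{l<k}N_l(\sigma_k),
\end{equation}
and $T_\infty$ consists of the vertices born before $\sigma_\infty$.

We write $\PP_j$ for the law of the process started at time $0$ from a single vertex on depth $j$. The \emph{delays} of a vertex on depth $l$ are the differences $y_j,\ldots,y_{l-1}$ between the birth times of consecutive vertices in its ancestral line. Under $\PP_j$, the expected number of vertices on depth $l$ with delays in a set $A$ is $f(j)\cdots f(l-1)$ times the volume of $A$.

\subsection{The spine}\label{sec:spine}
Fix a target $k$, which is either finite or, if $\sum_i1/f(i)<\infty$, may be $\infty$. Following first children shows that $\sigma_k<\infty$ almost surely in both cases. For $r\ge0$ put
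\[F_j(r)=\PP_j(\sigma_k\le r),\qquad G_j=1-F_j,\]
with $F_k\equiv1$ when $k$ is finite.

Under $\PP_j$, consider for each child of the root the sum $t+s$ of its birth time $t$ and the time $s$ that its subtree then needs to reach the target. These sums form a Poisson process of intensity $f(j)F_{j+1}(r)\dd r$, whose smallest point is $\sigma_k$. (For $k=\infty$ this uses that finitely many children are born in bounded time.) Hence
\begin{equation}\label{eq:F}
G_j(r)=\exp\Big(-f(j)\int_0^rF_{j+1}(s)\dd s\Big),\qquad F_j'=f(j)G_jF_{j+1},
\end{equation}
and the minimum is attained by a unique child.

Iterating this choice from depth $0$ gives a path $v_0,v_1,\ldots$, the \emph{spine}. Let $R_j$ be $\sigma_k$ minus the birth time of $v_j$. The \emph{bush} $\cB_j$ consists of $v_j$ and its descendants born before $\sigma_k$, except for $v_{j+1}$ and its descendants. Finally, define non-increasing functions $\psi_{j,l}$ by
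\begin{equation}\label{eq:psi}
\psi_{j,j}\equiv1,\qquad\psi_{j,l+1}(r)=\int_r^\infty f(l)G_l(s)\psi_{j,l}(s)\dd s,
\end{equation}
and write $\psi_l=\psi_{0,l}$. Thus $\psi_{j,l}(r)$ is the integral of $\prod_{i=j}^{l-1}f(i)G_i(r_i)$ over $r_j>\cdots>r_{l-1}>r$.

\begin{lemma}\label{lem:spine}
The following hold for $l<k$.
\begin{enumerate}
\item[(i)] With $R_{-1}=\infty$, the sequence $(R_j)$ is a Markov chain in which $R_j$ has law $F_j$ conditioned on $(0,R_{j-1})$. The density of $(R_0,\ldots,R_l)$ is $F_{l+1}(r_l)\prod_{j\le l}f(j)G_j(r_j)$ on $r_0>\cdots>r_l>0$.
\item[(ii)] Given $(R_j)$, the bushes are independent. If $R_j=r$, then $\cB_j$ is distributed as the tree at time $r$ under $\PP_j(\,\cdot\mid\sigma_k>r)$.
\item[(iii)] $R_l$ has density $\psi_lF_l'$, and $\psi_l(r)F_l(r)\le1$ for all $r$.
\item[(iv)] $\EE[N_l(\sigma_k)]=\psi_l(0)$.
\end{enumerate}
The analogous statements hold under $\PP_j$ with $\psi_{j,l}$ in place of $\psi_l$.
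\end{lemma}
\begin{proof}
Under $\PP_j$, the pairs ($t+s$, subtree) form a Poisson process whose intensity is $f(j)\dd r$ times $\PP_{j+1}$ restricted to $\{s<r\}$. Given that the smallest first coordinate is $r$, the corresponding subtree therefore has law $\PP_{j+1}(\,\cdot\mid\sigma_k<r)$. The other pairs form an independent copy of the Poisson process restricted to $\{t+s>r\}$, which is the law of all pairs under $\PP_j(\,\cdot\mid\sigma_k>r)$. Iterating proves (ii) and the first part of (i). The density follows by multiplying the transition densities and using \eqref{eq:F}.

Integrating out $r_0,\ldots,r_{l-1}$ gives the density of $R_l$. Since $\psi_l$ is non-increasing, $\psi_l(r)F_l(r)\le\int_0^r\psi_lF_l'\le1$.

For (iv), insert an ancestral line with birth times $0=t_0<t_1<\cdots<t_l$. By the Mecke equation, its vertices carry independent copies of the process. Its last vertex is thus born before the target is reached with probability $\prod_{j<l}G_j(t_l-t_j)$. Integrate against $\prod_{j<l}f(j)\dd t_{j+1}$ and substitute $r_j=t_l-t_j$.
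\end{proof}

\section{Exponential weight functions}\label{sec:exp}

In this section $f(k+1)/f(k)\to c\in(1,\infty)$, the target is $\infty$, and constants may depend on $f$. Choose $a>0$ and $\rho>1$ with $f(i)\ge a\rho^{i-j}f(j)$ for all $i\ge j$. Let $W=a^{-1}\sum_{i\ge0}\rho^{-i}E_i$, where the $E_i$ are independent standard exponential variables. Then $\EE[W]<\infty$, and $\pi(\eta):=\PP(W\le\eta)>0$ for all $\eta>0$. Following first children gives
\begin{equation}\label{eq:W}
G_j(u/f(j))\le\PP(W>u),\qquad F_{j+1}(\eta/f(j))\ge\pi(\eta).
\end{equation}

\begin{lemma}\label{lem:K}
For all $j\le l$, we have $\psi_{j,l}(0)\le K:=2/\pi(1/2)$.
\end{lemma}
\begin{proof}
Let $w=1/(2f(l))$. By \eqref{eq:psi}, Lemma \ref{lem:spine}(iii) and \eqref{eq:W},
\[\psi_{j,l+1}(0)\le\psi_{j,l+1}(w)+f(l)w\,\psi_{j,l}(0)\le\frac K2+\frac{\psi_{j,l}(0)}2 .\]
The claim follows by induction on $l$.
\end{proof}

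Together with Lemma \ref{lem:spine}(iv), this already shows that $\EE[\zeta_k]\le Kk+1$. To go further we study the sizes $Y_j=|\cB_j|$.

\begin{lemma}\label{lem:bush}
There is $\lambda>0$ such that, for all $j$ and $r$, $\EE[\e^{\lambda Y_j}\mid R_j=r]\le2$. Moreover, given $R_j=r$, the expected number of vertices of $\cB_j$ on depth $l>j$ is at most $K\rho^{j-l}/a$.
\end{lemma}
\begin{proof}
Call a bush with the law in Lemma \ref{lem:spine}(ii) a $(j,r)$-bush. In such a bush, the times $s$ left after the births of the root's children form a Poisson process of intensity $f(j)G_{j+1}(s)\dd s$ on $(0,r)$. These children carry independent $(j+1,s)$-bushes. The expected number of vertices on depth $l$ is therefore
\[\int_{r>s_{j+1}>\cdots>s_l>0}\ \prod_{i=j+1}^lf(i-1)G_i(s_i)\dd s_i\le\frac{f(j)}{f(l)}\psi_{j+1,l+1}(0)\le\frac Ka\rho^{j-l}.\]

It follows that the mean size $h_j(r)$ of a $(j,r)$-bush is bounded by a constant $H\ge1$. Put $\lambda=1/(2H^2)$, and let $\varphi_{n,j}(r)$ be the expectation of $\e^{\lambda Y}$, where $Y$ counts the vertices within distance $n$ of the root. We show by induction on $n$ that $\varphi_{n,j}\le1+2\lambda h_j$. For $n=0$ this holds because $\e^\lambda\le1+2\lambda$. Since $h_j(r)=1+\int_0^rf(j)G_{j+1}h_{j+1}$, the induction step is
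\[\log\varphi_{n+1,j}(r)=\lambda+\int_0^rf(j)G_{j+1}\,(\varphi_{n,j+1}-1)\le2\lambda h_j(r)-\lambda\le\log(1+2\lambda h_j(r)),\]
where we used $\log(1+z)\ge z-z^2/2$ and $2\lambda h_j^2\le1$. Now let $n\to\infty$ and note that $2\lambda H\le1$.
\end{proof}

We next realise the sequence $(R_j,Y_j)$ by rejection sampling. Take independent variables $\xi_{j,1},\xi_{j,2},\ldots$ with law $F_j$ and uniform variables $U_j$, for all $j\ge0$. For $i\ge0$ let $R^{(i)}_{i-1}=\infty$. For $j\ge i$, let $R_j^{(i)}$ be the first of $\xi_{j,1},\xi_{j,2},\ldots$ that is smaller than $R^{(i)}_{j-1}$, and let $Y_j^{(i)}$ be the $U_j$-quantile of the size of a $(j,R_j^{(i)})$-bush. By Lemma \ref{lem:spine} we may take $(R_j,Y_j)=(R^{(0)}_j,Y^{(0)}_j)$, and $R^{(i)}$ has the law of the chain under $\PP_i$. The sampling rule is monotone, so $R_j^{(i)}$ is non-decreasing in $i$.

\begin{lemma}\label{lem:couple}
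For all $i\le l$, we have $\PP(R_l^{(i)}\ne R_l)\le C\e^{-\gamma(l-i)}$.
\end{lemma}
\begin{proof}
We may assume $i\ge1$. If $\xi_{j,1}<R_{j-1}$ for some $j\in[i,l]$, then both chains accept $\xi_{j,1}$ and agree from then on. In rejection sampling the accepted value is independent of the number of trials. Given $(R_j)$, these events are thus independent with probabilities $F_j(R_{j-1})$, and
\[\PP(R_l^{(i)}\ne R_l)\le\EE\Big[\prod_{j=i}^lG_j(R_{j-1})\Big].\]

Put $\eta=1/(16K)$ and call $j$ \emph{low} if $R_j\le\eta/f(j)$. For a finite set $J$, the probability that all its elements are low is at most $(K\eta)^{|J|}=16^{-|J|}$. To see this, take the density of $(R_0,\ldots,R_{\max J})$ from Lemma \ref{lem:spine}(i). Bound the factor $F$, and the factors $G_j$ with $j\in J$, by $1$, and drop the order constraints that involve $J$. Each $j\in J$ then contributes $\eta$, and the run of indices outside $J$ just before it contributes at most $K$ by Lemma \ref{lem:K}.

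Let $m=l-i+1$. At least half of the indices $i-1,\ldots,l-1$ are low with probability at most $2^m16^{-m/2}=2^{-m}$. Otherwise the product above is at most $(1-\pi(\eta))^{m/2}$, by \eqref{eq:W}.
\end{proof}

\begin{lemma}\label{lem:mean}
The sequence $M_m(c)$ is non-decreasing with a limit $\mu\in(1,\infty)$, and $\psi_l(0)\to\mu$.
\end{lemma}
\begin{proof}
For $i<l$, the variable $R^{(i)}_{l-1}$ has density $f(l-1)G_{l-1}\psi_{i,l-1}F_l$. Hence
\begin{equation}\label{eq:inv}
\psi_{i,l}(0)=\EE\big[1/F_l(R^{(i)}_{l-1})\big].
\end{equation}
For the weights $c^k$, the substitution $u_i=c^ir_i$ gives $\psi_{l-m,l}(0)=M_m(c)$. So \eqref{eq:inv} and Lemma \ref{lem:K} show that $M_m(c)$ is non-decreasing, bounded, and larger than $1$.

Return to general $f$ and let $\eta>0$. The event $R_{l-1}\le\eta/f(l-1)$ contributes at most $K\eta$ to \eqref{eq:inv} with $i=0$. Outside this event, $1/F_l(R_{l-1})\le1/\pi(\eta)$. Lemma \ref{lem:couple} thus gives
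\begin{equation}\label{eq:local}
0\le\psi_l(0)-\psi_{l-m,l}(0)\le K\eta+C\e^{-\gamma m}/\pi(\eta)\qquad\text{for all }l\ge m\ge1.
\end{equation}

We claim that $G_j(u/f(j))\to G(u)$ as $j\to\infty$. Under $\PP_j$ and in time units of $1/f(j)$, the rates in the first $n$ generations converge to $1,c,\ldots,c^{n-1}$. Coupling the processes by rescaling the delays shows that $f(j)\sigma_{j+n}$ converges in law to $\sigma_n$ for the weights $c^k$. Also $f(j)\EE_j[\sigma_\infty-\sigma_{j+n}]\le\rho^{-n}\EE[W]/a$ uniformly in $j$, and a bound of the same form holds for the weights $c^k$. Since $G$ is continuous, the claim follows.

Substitute $u_i=f(i)r_i$ in the integral for $\psi_{l-m,l}(0)$. Dominated convergence, justified by \eqref{eq:W}, gives $\psi_{l-m,l}(0)\to M_m(c)$ as $l\to\infty$. To conclude, let $l\to\infty$, then $m\to\infty$, then $\eta\to0$ in \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(i) and (ii)]
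Set $\nu(c)=1/\mu$ and $Z_k=\sum_{j<k}Y_j$. The sum $Z_k$ counts all vertices of $T_\infty$ on depths below $k$, together with some deeper ones whose expected number is $O(1)$ by Lemma \ref{lem:bush}. Hence $\EE[Z_k]=\sum_{l<k}\psi_l(0)+O(1)\sim\mu k$.

For $j<l$, the variable $Y_l^{(j+1)}$ is independent of $Y_j$. Lemmas \ref{lem:bush} and \ref{lem:couple} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:L2}
\|Y_l-Y_l^{(j+1)}\|_2\le C\e^{-\gamma(l-j)}.
\end{equation}
So the covariances of $(Y_j)$ decay exponentially and $\Var(Z_k)=O(k)$. Chebyshev's inequality along the squares and the monotonicity of $Z_k$ yield $Z_k/k\toas\mu$.

We now compare $Z_k$ with $\zeta_k$. Vertices on depths below $k$ lie in $\cB_0,\ldots,\cB_{k-1}$, so $\zeta_k\le Z_k+1$. In particular, almost surely $n=O(d(T_n))$. Given $T_n$, the next parent has depth at most $d(T_n)-x$ with probability at most $n\rho^{-x}/a$. Take $x=3\log n/\log\rho$ and apply the Borel--Cantelli lemma. Almost surely, for large $k$, every vertex added after step $\zeta_k$ then has depth at least $k-C\log k$.

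By Lemma \ref{lem:bush}, almost surely $Y_j=O(\log j)$, and all depths in $\cB_j$ are below $j+Y_j$. Therefore the bushes $\cB_j$ with $j\le k-C'\log k$ are complete at step $\zeta_k$, for a suitable $C'$ and all large $k$. This shows that
\begin{equation}\label{eq:zetaZ}
\zeta_k=Z_k+O((\log k)^2)\qquad\text{almost surely}.
\end{equation}
Hence $\zeta_k/k\toas\mu$, which proves (i).

For (ii), let $f(k)=c^k$. The variables $\omega_j=((c^j\xi_{j,n})_{n\ge1},U_j)$ are i.i.d., and we extend the construction to all $j\in\mathbb Z$. By Lemma \ref{lem:couple} and shift invariance, $(R_l^{(i)},Y_l^{(i)})$ is eventually constant as $i\to-\infty$. Call its limit $(R_l^*,Y_l^*)$. Almost surely $Y_l^*=Y_l$ for all large $l$.

The sequence $(Y^*_l)$ is a stationary function of $(\omega_j)$, with mean $\mu$. As in \eqref{eq:L2}, its $L^2$-distance from a function of $\omega_{l-m},\ldots,\omega_l$ is summable in $m$. Such a sequence satisfies the central limit theorem with variance $v=\lim_k\Var(\sum_{l<k}Y_l^*)/k$ \cite[Theorem 21.1]{Bil}. Given $(R_j^*)$, the $Y_l^*$ are independent and non-degenerate, so $v\ge\EE[\Var(Y_0^*\mid R_0^*)]>0$.

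By \eqref{eq:zetaZ}, $(\zeta_k-\mu k)/\sqrt k$ is asymptotically normal with variance $v$. Since $\{d(T_n)\ge k\}=\{\zeta_k\le n\}$, part (ii) follows, with limiting variance $v/\mu^3$.
\end{proof}

\section{Arbitrary weight functions}\label{sec:gen}

Fix $f$, a finite target $k$, and a real number $B\ge B_k$. In this section, no constant depends on $f$, $k$ or $B$. Put
\[t_j=\frac1\e\sum_{i=j}^{k-1}\frac1{\phi(i)},\qquad\text{so that}\qquad b_j=\e\phi(j)t_j\le\min\{B,k-j\}.\]
When $D_j=0$, the reader may think of $t_j$ as the approximate passage time from depth $j$ to depth $k$. We use the following properties of the convex minorant: $\phi$ is non-decreasing, $D_j\ge0$, $D_0=D_k=0$, and
\begin{equation}\label{eq:hull}
f(j)=\phi(j)\e^{D_{j+1}-D_j},\qquad D_j=0\ \text{ whenever }\phi(j-1)<\phi(j).
\end{equation}

We start with deterministic bounds on $\Lambda_l$. Let $\Delta(p,l)=\sum_{i=p}^{l-1}\log(\phi(i)/\phi(p))$.

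\begin{lemma}\label{lem:det}
Let $p\le l<k$. Then
\begin{align}
\Lambda_l&\le\Delta(p,l)+b_p-(l-p),\label{eq:U}\\
\Lambda_l&\le l\log\frac kl-\frac lk(k-l-b_l)\le l\log\frac kl&&\text{if }l\ge1,\label{eq:U2}\\
\Lambda_l&\ge\Delta(p,l)+(l-p)\log\frac{b_p}{l-p}&&\text{if }0<l-p\le b_p.\label{eq:L}
\end{align}
Moreover, $\log\Xi_k\ge\max\{\log k,\lfloor B_k/\e\rfloor\}$.
\end{lemma}
\begin{proof}
For \eqref{eq:U}, take $\theta=\phi(p)$ in \eqref{eq:Xi}. For \eqref{eq:U2}, take $\theta=l\phi(l)/k$ and use that $g$ is non-decreasing.

For \eqref{eq:L}, note that $g(x)\ge\log a+(1-a)/x$ for all $x>0$ and $a\ge1$. Apply this to the terms $p\le i<l$ with $a=b_p\phi(i)/((l-p)\phi(p))$, and bound the terms $i<p$ by $0$. The multiples of $\theta$ then cancel.

Finally, $\Lambda_l\ge0$ gives $\Xi_k\ge k$. The other bound follows from \eqref{eq:L} with $b_p=B_k$ and $l-p=\lfloor B_k/\e\rfloor$.
\end{proof}

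Theorem \ref{thm:gen} rests on two estimates for a single depth.

\begin{proposition}\label{prop:up}
For every $\eps>0$ there is $C$ such that $\EE[N_l(\sigma_k)]\le C\e^{D_l+\Lambda_l+\eps B}$ for all $l<k$.
\end{proposition}

\begin{proposition}\label{prop:low}
For every $\eps>0$ there are $C,\gamma>0$ such that $\PP(N_l(\sigma_k)<\e^{D_l+\Lambda_l-\eps B})\le C\e^{-\gamma B}$ for all $l<k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:gen} assuming Propositions \ref{prop:up} and \ref{prop:low}]
Use both propositions with $\eps/2$. By \eqref{eq:zeta} and Markov's inequality, $\PP(\zeta_k\ge\e^{\eps B}\Xi_k)\le C\e^{-\eps B/2}$. Call $l$ bad if the event in Proposition \ref{prop:low} occurs. By Markov's inequality again, with probability at least $1-2C\e^{-\gamma B}$ the bad $l$ contribute at most half of the sum $\Xi_k$. In that case $\zeta_k\ge\e^{-\eps B/2}\Xi_k/2$. This proves (i) for large $B$, and the remaining $B$ are covered by increasing $C$.

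For (ii), group the integers $k\ge8$ according to the values $i=\lfloor\log\Xi_k\rfloor\ge2$ and $b=\lceil B_k\rceil$. Each group is finite because $\Xi_k\ge k$. Apply (i) with $B=b+(2/\gamma)\log i$ to the smallest and the largest element of each group. The failure probabilities are at most $Ci^{-2}\e^{-\gamma b}$, which is summable over $i$ and $b$. Since $\zeta_k$ is increasing, almost surely all but finitely many groups satisfy $|\log\zeta_k-\log\Xi_k|\le\eps B+1$ for all their elements. This gives (ii).

The first assertion of the theorem follows from (ii), as $B_k\le\e(\log\Xi_k+1)$ by Lemma \ref{lem:det}.
\end{proof}

\subsection{A second moment estimate}
For $\eta>0$, Stirling's formula lets us fix an integer $L=L(\eta)\ge2$ with
\begin{equation}\label{eq:Lchoice}
\Big(\frac{1+\eta}{\e}\Big)^L\frac{L^L}{L!}\ge2.
\end{equation}
A \emph{schedule} from $j$ to $l$ consists of numbers $x_j,\ldots,x_{l-1}>0$ and a partition of $\{j,\ldots,l-1\}$ into intervals, called blocks, of length $1$ (\emph{short}) or $L$ (\emph{long}). Under $\PP_j$, a vertex on depth $l$ is \emph{good} if its delays satisfy $\sum_{i\in I}y_i/x_i\le|I|$ for every block $I$. Good vertices are born by time $\sum_I|I|\max_{i\in I}x_i$, which we call the \emph{duration} of the schedule. With $n(h)$ the number of long blocks contained in $\{j,\ldots,h-1\}$, define
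\[\mu_h=\Big(\frac{L^L}{L!}\Big)^{n(h)}\prod_{i=j}^{h-1}f(i)x_i,\qquad Q=\sum_{h=j+1}^l\frac1{\mu_h}.\]

\begin{lemma}\label{lem:second}
The number $X$ of good vertices satisfies $\PP_j(X\le\mu_l/2)\le\exp(-1/(8L^LQ))$.
\end{lemma}
\begin{proof}
The constraint for a block $I$ defines a simplex of volume $(|I|^{|I|}/|I|!)\prod_{i\in I}x_i$. Hence $\EE_j[X]=\mu_l$.

Consider ordered pairs of good vertices whose last common ancestor is on depth $h$, where $j<h<l$. Given the delays of the first vertex, the second has its own delays $y'_h,\ldots,y'_{l-1}$. In the block containing $h$ we use only that $y_i'\le Lx_i$. The admissible $y'$ thus have volume at most $L^L(L^L/L!)^{n(l)-n(h)}\prod_{i=h}^{l-1}x_i$. So the expected number of such pairs is at most $L^L\mu_l^2/\mu_h$. This bound also holds for $h=l$, where the two vertices coincide.

Now $X$ is a sum over the Poisson process of the root's children, marked by their subtrees. The sum of the squared contributions counts the pairs with $h>j$, so it has mean at most $L^L\mu_l^2Q$. Lemma \ref{lem:conc} completes the proof.
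\end{proof}

\subsection{The upper bound}
Fix $\delta\in(0,1/4]$ and let $w_j=(1-\delta)t_j$. Constants in this subsection depend only on $\delta$. Write $\tilde\psi_j=\e^{-D_j}\psi_j$ and $\tilde F_j=\e^{D_j}F_j$. By \eqref{eq:hull}, this normalisation replaces $f$ by $\phi$ in \eqref{eq:F} and \eqref{eq:psi}:
\begin{equation}\label{eq:tilde}
\tilde F_j'=\phi(j)G_j\tilde F_{j+1},\qquad\tilde\psi_{j+1}(r)=\int_r^\infty\phi(j)G_j\tilde\psi_j .
\end{equation}

\begin{lemma}\label{lem:wall}
There is $C\ge1$ such that $\tilde\psi_j(w_j)\le A:=C\e^{16\delta B}$ for all $j<k$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:spine}(iii), it suffices to show that $F_j(w_j)\ge\e^{-D_j}/A$. Let $L=L(\delta)$ and $m=\lceil8\delta B\rceil+8L$. If $k\le j+m$, put $q=k$. Otherwise let $q$ be the least integer with $q\ge j+m$ for which $L$ divides $k-q$. Take short blocks with $x_i=1/(2\e\phi(i))$ for $j\le i<q$, and long blocks with $x_i=(1+\delta)/(\e\phi(i))$ for $q\le i<k$.

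If $q=k$, the duration is $t_j/2\le w_j$. If $q<k$, let $u=t_j-t_q$. Then $u\ge m/(\e\phi(q))$, and so $t_q\le Bu/m$. Bound each long block except the first by means of the preceding one. The duration is then at most
\[\frac u2+(1+\delta)\Big(t_q+\frac{L}{\e\phi(q)}\Big)\le\frac u2+(1-\delta)t_q+\frac{2\delta B+2L}{m}\,u\le\frac{3u}4+(1-\delta)t_q\le w_j .\]

By \eqref{eq:hull} and \eqref{eq:Lchoice}, we have $\mu_h\ge\e^{-D_j}(2\e)^{-(q-j)}\e^{-L}2^{n(h)}$. Since $q-j\le m+L$ and $2\e<\e^2$,
\[Q\le\e^{D_j+L}(2\e)^{q-j}(q-j+2L)\le C\e^{D_j+16\delta B}.\]
Lemma \ref{lem:second} gives $F_j(w_j)\ge1-\exp(-1/(8L^LQ))$, which implies the claim.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $A'=2\e A/\delta$ and $\Gamma_l(\theta)=\sum_{i<l}g(\phi(i)/\theta)$. For all $l<k$, $\theta>0$ and $0\le r\le w_l$,
\[\tilde\psi_l(r)\le A'\exp\big(\Gamma_l(\theta)+\e\theta(w_l-r)\big).\]
\end{lemma}
\begin{proof}
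The case $l=0$ is clear, and we pass from $l$ to $l+1<k$. For $\theta\ge\phi(l)$ we have $\Gamma_{l+1}(\theta)=0$, so the bound is strongest at $\theta=\phi(l)$. We may therefore assume that $x=\phi(l)/\theta\ge1$.

For $r\le w_{l+1}$, let $E=\exp(\Gamma_{l+1}(\theta)+\e\theta(w_{l+1}-r))$. Note that $\e\theta(w_l-w_{l+1})=(1-\delta)/x$ and $\e^{g(x)}=x\e^{1/x-1}$. By \eqref{eq:tilde}, Lemma \ref{lem:wall} and the induction hypothesis,
\[\tilde\psi_{l+1}(r)\le A+\phi(l)\int_r^{w_{l+1}}\tilde\psi_l\le A+A'\frac x\e\exp\big(\Gamma_l(\theta)+\e\theta(w_l-r)\big)=A+A'\e^{-\delta/x}E.\]
Since $E\ge\e^{g(x)}\ge x/\e$ and $1-\e^{-\delta/x}\ge\delta/(2x)$, we have $A'(1-\e^{-\delta/x})E\ge A$. The right-hand side is thus at most $A'E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
By definition, $\Lambda_l=\inf_\theta\{\Gamma_l(\theta)+\e\theta t_l\}$. Apply Lemma \ref{lem:spine}(iv) and Lemma \ref{lem:ind} with $r=0$ and $16\delta\le\eps$.
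\end{proof}

The same bound shows that the spine rarely has much less time than $t_p$ left at depth $p$.

\begin{lemma}\label{lem:late}
For $p<k$ and $\delta\le\eta<1$, we have $\PP(R_p\le(1-\eta)t_p)\le A'(1+B)\e^{-\eta^2b_p/2}$.
\end{lemma}
\begin{proof}
We first show by downward induction on $j<k$ that
\begin{equation}\label{eq:tail}
\tilde F_j(r)\le(r/t_j)^{b_j}\qquad\text{for all }r\ge0.
\end{equation}
For $j=k-1$, we have $b_j=1$ and $\tilde F_j(r)\le\phi(j)r\le r/t_j$. For $j<k-1$, we have $b_j-1=b_{j+1}\phi(j)/\phi(j+1)$. Hence either $b_j-1=b_{j+1}$, or $b_j-1<b_{j+1}$ and $D_{j+1}=0$, in which case $\tilde F_{j+1}\le1$. In both cases $\tilde F_{j+1}(r)\le(r/t_{j+1})^{b_j-1}$. Integrating \eqref{eq:tilde} and using $t_j/t_{j+1}=b_j/(b_j-1)$ gives
\[\tilde F_j(r)\le\frac1\e\Big(\frac r{t_j}\Big)^{b_j}\Big(\frac{b_j}{b_j-1}\Big)^{b_j-1}\le\Big(\frac r{t_j}\Big)^{b_j}.\]

Now write $b=b_p$ and $x=1-\eta$. Lemma \ref{lem:ind} with $\theta=\phi(p)$ gives $\tilde\psi_p(yt_p)\le A'\e^{b(1-y)}$ for $y\le x$. The density of $R_p$ is $\tilde\psi_p\tilde F_p'$. Integrating by parts and using \eqref{eq:tail}, we obtain
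\[\PP(R_p\le xt_p)\le A'\Big((x\e^{1-x})^b+b\int_0^x(y\e^{1-y})^b\dd y\Big)\le A'(1+b)(x\e^{1-x})^b .\]
Finally, $x\e^{1-x}\le\e^{-\eta^2/2}$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Proposition \ref{prop:low}]
Fix a small $\eta\in(0,1/5)$, let $L=L(\eta)$, and put
\[\omega=\int_0^{5\eta}\log(1+1/x)\dd x+5\eta\log(\e/\eta).\]
Note that $\omega\to0$ as $\eta\to0$. Constants now depend only on $\eta$, and we may assume that $B$ is large in terms of $\eta$. We will apply schedules to the subtree of the first vertex on some depth $p$, which has law $\PP_p$ after a time shift by $\sigma_p$.

\medskip
\noindent\textbf{Case 1: $\Lambda_l\ge2\omega B$.}
Here $l\ge1$, and the infimum in \eqref{eq:Xi} is attained at some $\theta$. Differentiation gives
\begin{equation}\label{eq:crit}
\sum_{i<l}\Big(\frac1\theta-\frac1{\phi(i)}\Big)^+=\e t_l .
\end{equation}
Let $p=\min\{i:\phi(i)>\theta\}$ and $m=l-p\ge1$. Then $D_p=0$ by \eqref{eq:hull}, and \eqref{eq:crit} yields
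\[m=\e\theta t_p\le b_p\le B,\qquad\Lambda_l=\sum_{i=p}^{l-1}\log\frac{\phi(i)}\theta .\]
For $p\le i<l$, it also yields $(l-i)(1/\theta-1/\phi(i))\le\e t_l\le B/\phi(i)$, that is, $\phi(i)/\theta\le1+B/(l-i)$. Consequently,
\begin{equation}\label{eq:last}
\sum_{i=h}^{l-1}\log\frac{\phi(i)}\theta\le B\int_0^{(l-h)/B}\log(1+1/x)\dd x\qquad\text{for }p\le h\le l.
\end{equation}
Taking $h=p$ shows that $m>5\eta B$.

Consider the following schedule from $p$ to $l$.
\begin{itemize}
\item First comes a short block with $x_p=\eta m/(\e\theta)$.
\item Then come $\lfloor(1-4\eta)m/L\rfloor$ long blocks with $x_i=(1+\eta)/(\e\theta)$, which lead to some depth $q\le l$.
\item The remaining $l-q\le4\eta m+L\le5\eta B$ blocks are short, with $x_i=\eta/(\e\theta)$.
\end{itemize}
Its duration is at most $(2\eta+(1+\eta)(1-4\eta))m/(\e\theta)\le(1-\eta)t_p$. By \eqref{eq:hull}, \eqref{eq:Lchoice} and \eqref{eq:last},
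\[\mu_h\ge\frac{\eta m}\e\,\e^{-L}2^{n(h)}\quad(p<h\le q),\qquad\quad\mu_h\ge\frac{\eta m}\e\,\e^{D_h+\Lambda_l-\omega B}\quad(q\le h\le l).\]
Since $\Lambda_l\ge2\omega B$, we get $Q\le(\e/(\eta m))(2L\e^L+B\e^{-\omega B})\le C/B$. By Lemma \ref{lem:second}, with probability at least $1-\e^{-\gamma B}$ we therefore have
\[N_l(\sigma_p+(1-\eta)t_p)\ge\mu_l/2\ge\e^{D_l+\Lambda_l-\omega B}.\]
Moreover $\sigma_k-\sigma_p\ge R_p$ and $b_p>5\eta B$. Lemma \ref{lem:late} with $\delta=\eta^3/16$ shows that $\sigma_k>\sigma_p+(1-\eta)t_p$ with probability at least $1-C\e^{-\eta^3B}$. This settles Case 1 once $\omega\le\eps$.

\medskip
\noindent\textbf{Case 2: $\Lambda_l<2\omega B$.}
If $D_l=0$, the trivial bound $N_l(\sigma_k)\ge1$ suffices once $2\omega\le\eps$. Otherwise let $p<l<q$ be the indices nearest to $l$ with $D_p=D_q=0$. By \eqref{eq:hull}, $\phi$ takes a single value $\theta$ on $\{p,\ldots,q-1\}$. Put $u=l-p$ and $v=q-l$, so that $u+v\le b_p\le B$. By \eqref{eq:L},
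\[\Lambda_l\ge u\log(1+v/u)\ge\min\{u,v\}\log2,\qquad\text{and hence}\qquad\min\{u,v\}\le3\omega B.\]

Take a schedule from $p$ to $q$ made of a short block with $x_p=\eta B/(\e\theta)$, then fewer than $L$ short blocks with $x_i=1/\theta$, then long blocks with $x_i=(1+\eta)/(\e\theta)$. Its duration is at most $r:=(u+v+3\eta B)/(\e\theta)$. Also $\mu_h\ge\eta B\e^{-L-1}2^{n(h)}$, so $Q\le C/B$. By Lemma \ref{lem:second}, $\sigma_q-\sigma_p\le r$ with probability at least $1-\e^{-\gamma B}$.

Suppose that this holds and that $N_l(\sigma_k)<N$ for a given $N>0$. Then one of the first $\lfloor N\rfloor$ vertices on depth $l$ has a descendant on depth $q$ within time $r$ of its own birth. The subtrees of these vertices have law $\PP_l$, so this has probability at most
\[N\frac{r^v}{v!}\prod_{i=l}^{q-1}f(i)\le N\e^{-D_l}\Big(1+\frac{u+3\eta B}v\Big)^v\le N\e^{-D_l+\omega'B},\]
where $\omega'=\max\{3\omega+3\eta,\ 3\omega\log(1+2/(3\omega))\}$. The two terms in the maximum correspond to $u\le3\omega B$ and $v\le3\omega B$. Choose $N=\e^{D_l-2\omega'B}$. Then, with probability at least $1-C\e^{-\gamma B}$,
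\[N_l(\sigma_k)\ge\e^{D_l-2\omega'B}\ge\e^{D_l+\Lambda_l-2(\omega+\omega')B}.\]
Since $\omega+\omega'\to0$ as $\eta\to0$, the proof is complete.
\end{proof}

\section{Sub-exponential and regularly varying weight functions}\label{sec:examples}

It remains to evaluate $\Xi_k$ with the help of Lemma \ref{lem:det}. We use the uniform convergence theorem and Potter's bounds for regularly varying functions \cite[Section 1.5]{BGT}.

\begin{proof}[Proof of Corollary \ref{cor:sub}]
The function $f$ is eventually increasing and unbounded. So there is $i_0$ such that, for all large $k$, we have $\phi(i)=f(i)$ and $D_i=0$ for $i\ge i_0$, while the values of $\phi$ and $D$ below $i_0$ do not depend on $k$.

Fix a small $\eta>0$. We claim that, as $p\to\infty$,
\begin{equation}\label{eq:bs}
\sum_{i=p}^qf(p)/f(i)\sim s(p)\qquad\text{uniformly in }(1+\eta)p\le q\le\infty.
\end{equation}
Indeed, $f(p)/f(i)\sim\e^{-(i-p)/s(p)}$ when $i-p=O(s(p))$, and $f(p)/f(i)\le\e^{-\gamma(i-p)/s(p)}$ when $p\le i\le2p$. Since eventually $f(i+1)/f(i)\ge(1+1/i)^2$, the terms $i>2p$ contribute $O(p\e^{-\gamma p/s(p)})=o(s(p))$. This proves \eqref{eq:bs}. In particular $B_k=O(s(k))$.

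For fixed $x>0$ and $p=l-\lfloor xs(l)\rfloor$, we have $\Delta(p,l)\sim x^2s(l)/2$ as $l\to\infty$. Taking $x=1$ in \eqref{eq:U} gives $\Lambda_l\le(1/2+o(1))s(l)$, uniformly in $k>l$. For bounded $l$, we have $\Lambda_l\le b_l=O(1)$. Taking $x=1-\eta$ in \eqref{eq:L} gives $\Lambda_l\ge(1/2-O(\eta))s(k)$ for all $l\in[(1-2\eta)k,(1-\eta)k]$ and large $k$. Since $\eta$ is arbitrary and $s(k)\to\infty$,
\[\log\Xi_k=\log k+(1/2+o(1))s(k).\]
Parts (i) and (ii) of Theorem \ref{thm:gen} now give convergence in probability and almost sure convergence, respectively.

In (a), (b) and (c), we may take $s(k)$ to be $k^{1-\beta}/\beta$, $(\log k)/c$ and $(\log k)^\alpha$. Almost surely, $\log\zeta_k$ then equals
\[\frac{1+o(1)}{2\beta}k^{1-\beta},\qquad\Big(1+\frac1{2c}+o(1)\Big)\log k,\qquad\log k+\Big(\frac12+o(1)\Big)(\log k)^\alpha,\]
respectively. Inverting these relations gives the three statements.
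\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(iii)]
Let $f(k)=c^k$ with $1<c\le2$, and let $B=c/(c-1)$. Then $D\equiv0$, $b_p\le B$, and $b_p\to B$ as $k-p\to\infty$. Moreover, $\Delta(p,l)=\binom{l-p}2\log c$ and $B\log c=1+O(1/B)$.

Use \eqref{eq:U} with $l-p=\lfloor B\rfloor$ and \eqref{eq:L} with $l-p=\lfloor B\rfloor-1$. They show that $\Lambda_l=B/2+O(1)$, with an absolute implicit constant, for all $l$ outside a set whose size is bounded in terms of $c$. Also $\Lambda_l\le B$ for every $l$. Hence $\log(\Xi_k/k)=B/2+O(1)$ for large $k$.

Fix $\eps>0$. If $c$ is close enough to $1$, the bound in Theorem \ref{thm:gen}(i) is below $1/2$ for all $k$. Since $\zeta_k/k\toas1/\nu(c)$, it follows that $|\log\nu(c)+B/2|\le\eps B+O(1)$. Finally, $B\sim1/\log c$ as $c\downarrow1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rv}]
If $f$ is regularly varying with index $\alpha$, then $\log(\ell_k/f(k))\to\alpha\int_0^1\log x\dd x=-\alpha$. So it suffices to treat regularly varying $(\ell_k)$. By Theorem \ref{thm:gen}, we must show that $\max_l(D_l+\Lambda_l)\sim k/\kappa(\alpha)$.

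Multiplying $f$ by a constant changes neither $D$, $b$ nor $\Lambda$. For each $k$ we may thus normalise so that $S_k=0$. With $x=j/k$, we then have $S_j/k=x\log(\ell_j/\ell_k)=\alpha x\log x+o(1)$ uniformly in $j\le k$. Taking convex minorants does not increase uniform distances, so uniformly in $j$,
\[\bar S_j/k=\alpha^+x\log x+o(1),\qquad D_j/k=(-\alpha)^+x\log(1/x)+o(1).\]
By convexity the slopes converge as well: $\phi(j)\sim(\e x)^{\alpha^+}$, locally uniformly in $x\in(0,1)$. The terms of $b_p$ are at most $1$, so
\[b_{\lfloor zk\rfloor}/k\to\int_z^1(z/x)^{\alpha^+}\dd x\qquad\text{locally uniformly in }z\in(0,1).\]

\smallskip
\noindent\textbf{The case $\alpha\le0$.} By \eqref{eq:U2}, $D_l+\Lambda_l\le(1-\alpha)l\log(k/l)+o(k)\le(1-\alpha)k/\e+o(k)$. For the matching lower bound, use \eqref{eq:L} with $l=\lfloor k/\e\rfloor$ and $p=\lfloor zk\rfloor$, and let $z\downarrow0$.

\smallskip
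\noindent\textbf{The case $\alpha>0$.} Here $\max_lD_l=o(k)$. For $z\in(0,1)$ define
\[u=1+\int_1^{1/z}x^{-\alpha}\dd x,\qquad y(z)=zu,\qquad\lambda(z)=\alpha z(u\log u-u+1).\]
Then $-z\,u'(z)=z^{\alpha-1}=1+(1-\alpha)(u-1)$, which gives
\[y'(z)=\alpha(u-1)>0,\qquad\lambda'(z)=\alpha(u-1)(\alpha\log u-1).\]
In particular, $y$ is an increasing bijection of $(0,1)$.

If $p/k\to z$ and $l/k\to y(z)$, then $b_p=l-p+o(k)$ and $\Delta(p,l)=\lambda(z)k+o(k)$. By \eqref{eq:U}, we get $\Lambda_l\le k\max\lambda+o(k)$ uniformly for $l/k$ in compact subsets of $(0,1)$. Values of $l/k$ near $0$ or $1$ are negligible by \eqref{eq:U2}. Conversely, \eqref{eq:L} with $p=\lfloor zk\rfloor$ and $l=p+\lfloor b_p\rfloor$ gives $\Lambda_l\ge\lambda(z)k-o(k)$. Hence $\max_l\Lambda_l\sim k\max\lambda$.

As $z$ runs from $0$ to $1$, the function $u$ decreases to $1$. Its limit at $0$ is $\infty$ for $\alpha\le1$, and $\alpha/(\alpha-1)>\e^{1/\alpha}$ for $\alpha>1$. So $\lambda$ is maximal where $u=\e^{1/\alpha}$. At that point $z^{\alpha-1}=\alpha+(1-\alpha)\e^{1/\alpha}$ and $\lambda(z)=z^\alpha$. For $\alpha\ne1$ this equals $1/\kappa(\alpha)$. For $\alpha=1$ we have $u=1-\log z$, so $\lambda(z)=z=\e^{1-\e}$.

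\smallskip
\noindent\textbf{The converse.} Let $f$ be non-decreasing with $d(T_n)/\log n\toas\e$. Then $\max_l\Lambda_l\sim k/\e$ by Theorem \ref{thm:gen}. By \eqref{eq:U2}, a maximising $l$ satisfies $l\sim k/\e$ and
\[\sum_{i=l}^{k-1}\Big(1-\frac{f(l)}{f(i)}\Big)=k-l-b_l=o(k).\]
By monotonicity, $f(\lfloor0.9k\rfloor)/f(\lfloor0.4k\rfloor)\to1$. Therefore $f(2k)/f(k)\to1$, which for a monotone function is equivalent to slow variation.
\end{proof}

\end{document}
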